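# Linear independence of zeros and Littlewood's oscillation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large an oscillation of the error term in the prime number theorem is forced by a given amount of linear independence among the zeros. In particular, Littlewood's theorem is best possible for a hypothetical set of linearly independent zeros on the critical line which obey the Riemann–von Mangoldt formula and the GUE law.

## 1. Introduction

Let $\psi(x)=\sum_{n\le x}\Lambda(n)$, let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the zeros of $\zeta(s)$, and write $\log_k$ for the $k$-th iterate of the logarithm. In 1914, Littlewood [Li] proved that $\psi(x)-x=\Omega_\pm(\sqrt x\log_3x)$. More precisely ([I], Ch. V),
$$
\limsup_{x\to\infty}\ \pm\frac{\psi(x)-x}{\sqrt x\,\log_3x}\ge\frac12 \tag{1.1}
$$
for either sign. The order of magnitude here has never been improved. Montgomery [M] conjectured in 1980 that
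$$
\limsup_{x\to\infty}\ \pm\frac{\psi(x)-x}{\sqrt x\,(\log_3x)^2}=\frac1{2\pi}. \tag{1.2}
$$
His reasoning rests on the Riemann Hypothesis (RH) and on the hypothesis that the $\gamma_n$ are linearly independent over the rationals (LI). A proof of RH was announced in November 2026 [A], but we shall indicate where RH is used.

Lamzouri [La] proved the lower bound in (1.2) under an effective form of LI. His hypothesis is that nontrivial integer combinations of the ordinates up to $T$, with coefficients bounded by the number of these ordinates, have size $\gg_\varepsilon\exp(-T^{1+\varepsilon})$. A similar statement is attributed to Monach and Montgomery in [MV, p. 483]. Ng [N] extended both the conjecture (1.2) and Lamzouri's theorem to general sequences, and remarked that omega results appear to require something stronger than LI.

Is this really so? Does LI, perhaps with the help of the conjectured local statistics of the zeros, give any improvement of (1.1)? If not, how much independence is needed? We answer these questions for arguments which, like those above, use only the distribution of the zeros and their independence.

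Put $N_0(t)=\frac t{2\pi}\log\frac t{2\pi e}$. A *configuration* is a sequence $\lambda=(\lambda_n)$ of real numbers $>1$, not necessarily monotone, such that
$$
N(T):=\#\{n:\lambda_n\le T\}=N_0(T)+O(\log T)\qquad(T\ge2). \tag{1.3}
$$
Its *error term* is
$$
E_\lambda(x)=-2\Re\sum_{\lambda_n\le x}\frac{x^{i\lambda_n}}{\frac12+i\lambda_n}.
$$
On RH, the explicit formula gives $\psi(x)=x+\sqrt x\,E_\gamma(x)+O(\log^2x)$.

A *gauge* is a continuous function $\Phi:(0,\infty)\to(0,\infty)$ such that $\Phi(T)/T$ is nondecreasing and $\Phi(T)\ge T\log^3T$ for large $T$. We call $\lambda$ *$\Phi$-independent* if
$$
\Big|\sum_{\lambda_n\le T}\ell_n\lambda_n\Big|\gg e^{-\Phi(T)}
$$
for all $T\ge2$ and all integers $|\ell_n|\le N(T)$, not all zero. A configuration is linearly independent if and only if it is $\Phi$-independent for some gauge. For large $x$, define $T_x$ by $\Phi(T_x)=\log_2x$, and put
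$$
L(x)=\tfrac12\log_3x,\qquad M(x)=\tfrac1{2\pi}\log^2T_x .
$$
The methods of Littlewood and Lamzouri give the following bound.

**Proposition 1.** *If $\lambda$ is $\Phi$-independent, then for either sign,*
$$
\sup_{2\le x\le X}\pm E_\lambda(x)\ge(1+o(1))\max(L(X),M(X))\qquad(X\to\infty).
$$

Our main result is that this is the correct order for every gauge. Write $\tilde\lambda_n=N_0(\lambda_n)$. We say that $\lambda$ obeys the *GUE law* if, for all $k\ge2$ and all continuous $f$ of compact support,
$$
\lim_{Y\to\infty}\frac1Y\sum_{\substack{n_1,\dots,n_k\text{ distinct}\\ \tilde\lambda_{n_1}\le Y}}
f(\tilde\lambda_{n_2}-\tilde\lambda_{n_1},\dots,\tilde\lambda_{n_k}-\tilde\lambda_{n_1})
=\int_{\mathbb R^{k-1}}f(z_2,\dots,z_k)\det\Big(\frac{\sin\pi(z_i-z_j)}{\pi(z_i-z_j)}\Big)_{i,j\le k}dz, \tag{1.4}
$$
where $z_1=0$.

**Theorem 1.** *For every gauge $\Phi$, there is a $\Phi$-independent configuration $\lambda$ with*
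$$
|E_\lambda(x)|\le(1+o(1))\big(L(x)+M(x)\big)\qquad(x\to\infty). \tag{1.5}
$$
*It may be chosen to have either one of the following properties.*

(a) *$\lambda$ obeys the GUE law.*

(b) *(On RH.) For a given $\varepsilon\in(0,1)$, we have $\lambda_n=\gamma_n+O((\log\gamma_n)^{-1+\varepsilon})$. Moreover, $\lambda$ satisfies Landau's formula: for every fixed $x>1$,*
$$
\sum_{\lambda_n\le T}x^{i\lambda_n}=-\frac{\Lambda(x)}{2\pi\sqrt x}\,T+o(T),
$$
*where $\Lambda(x)=0$ if $x$ is not an integer.*

Taking $\Phi(T)=e^T-1$ and $\Phi(T)=T^A$ gives the first two parts of the next statement. The third follows from the identity $\log_3x=\log\Phi(T_x)$.

**Corollary 1.** (i) *There is a linearly independent configuration, obeying the GUE law, for which*
$$
\limsup_{x\to\infty}\ \pm\frac{E_\lambda(x)}{\log_3x}=\frac12 .
$$

(ii) *For each $A>1$, there is a $T^A$-independent configuration, obeying the GUE law, for which*
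$$
\limsup_{x\to\infty}\ \pm\frac{E_\lambda(x)}{(\log_3x)^2}=\frac1{2\pi A^2}.
$$

(iii) *The ratio $E_\lambda(x)/\log_3x$ is unbounded as $x\to\infty$ for every $\Phi$-independent configuration if and only if*
$$
\liminf_{T\to\infty}\frac{\log\Phi(T)}{\log^2T}=0 .
$$

Thus LI does not improve even the constant in (1.1), and the exponent $1+\varepsilon$ in Lamzouri's hypothesis cannot be replaced by any fixed $A>1$.

These configurations are also compatible with an Euler product. A system of Beurling primes is a sequence $\mathcal P$ of real numbers $1<p_1\le p_2\le\cdots$ tending to infinity. Let $\zeta_{\mathcal P}(s)=\prod_j(1-p_j^{-s})^{-1}$, and let $\pi_{\mathcal P}$, $\psi_{\mathcal P}$ and $N_{\mathcal P}$ be the analogs of $\pi(x)$, $\psi(x)$ and $\lfloor x\rfloor$.

**Theorem 2.** *For each configuration constructed in Theorem 1, there is a system $\mathcal P$ with the following properties.*

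(i) *$\zeta_{\mathcal P}$ is holomorphic for $\Re s>0$ apart from a simple pole at $s=1$. Its zeros there are simple, and are exactly the points $\frac12\pm i\lambda_n$.*

(ii) *$\psi_{\mathcal P}(x)=x+\sqrt x\,E_\lambda(x)+O(\sqrt x)$.*

(iii) *For some $c>0$ and every $\varepsilon>0$, $N_{\mathcal P}(x)=cx+O_\varepsilon(x^{1/2+\varepsilon})$.*

We prove no new bound for the ordinary primes, and our results are not evidence against (1.2). They show that any improvement of (1.1) must use some property of the $\gamma_n$ which these configurations lack.

Proposition 1 is proved in section 2. In section 3 we round a random configuration to rationals whose denominators are powers of 2, of size $\exp(t^{1-o(1)})$ at height $t$. These denominators are small enough that each dyadic block of the error term can be controlled over a full period. They are also large enough that the phases realign essentially no sooner than Dirichlet's theorem demands. The denominators are themselves random, which removes a Gibbs overshoot and gives the constant $\frac12$.

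A very small perturbation then makes the frequencies independent. Ford and Konyagin [FK, §5] used such a perturbation of commensurable frequencies for hypothetical zeros off the critical line. Section 4 supplies the two random configurations needed for Theorem 1, and Theorem 2 is proved in section 5.

We write $\mathbb E$ and $\mathbb P$ for expectation and probability. Implied constants may depend on the configuration, on $\Phi$ and on $\varepsilon$. By (1.3), a configuration has $O(\log T)$ terms in $[T,T+1]$, and
$$
\sum_{\lambda_n\le T}\frac1{\lambda_n}=\frac{\log^2T}{4\pi}+O(\log T),\qquad
\sum_{\lambda_n>T}\frac1{\lambda_n^2}\ll\frac{\log T}T. \tag{1.6}
$$
Also, uniformly in $H$ and real $u$,
$$
\Re\sum_{\lambda_n\le H}\frac{e^{i\lambda_nu}}{\frac12+i\lambda_n}=\sum_{\lambda_n\le H}\frac{\sin\lambda_nu}{\lambda_n}+O(1). \tag{1.7}
$$

## 2. The lower bound

*Proof of Proposition 1.* Let $T$ be large, and put $N=N(T)$, $\delta=(\log T)/T$ and $a_n=\sin(\lambda_n\delta)/(\lambda_n^2\delta)$. Sums and products in this section are over $\lambda_n\le T$.

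The integral of $\sin\lambda s$ over any interval is $O(1/\lambda)$. Hence, by (1.6) and (1.7),
$$
\frac1{2\delta}\int_{u-\delta}^{u+\delta}E_\lambda(e^s)\,ds=-2\sum a_n\sin\lambda_nu+O(1)\qquad(u\ge T). \tag{2.1}
$$
We have $a_n=1/\lambda_n+O(\lambda_n\delta^2)$ for $\lambda_n\le1/\delta$, and $|a_n|\le1/(\delta\lambda_n^2)$ otherwise. Therefore
$$
\sum|a_n|\ll\log^2T,\qquad \sum a_n\sim\frac{\log^2T}{4\pi}. \tag{2.2}
$$
Partial summation and (1.3) give
$$
\sum a_n\sin\lambda_n\delta=\frac1{2\pi}\int_0^\infty\frac{\sin^2y}{y^2}\log\frac y{2\pi\delta}\,dy+O(1)\sim\frac{\log T}4. \tag{2.3}
$$

First take $T=\lfloor\log_2X/(\log_3X)^3\rfloor$. By Dirichlet's theorem, there is a positive integer $q\le T^N$ such that each $2Tq\lambda_n$ is within $2\pi/T$ of a multiple of $2\pi$. Let $u=2Tq\mp\delta$. By (2.2) and (2.3), the right side of (2.1) is $\pm(\frac12+o(1))\log T$. Since $\log(u+\delta)\ll T\log^2T=o(\log_2X)$, we have $e^{u+\delta}\le X$. This gives the bound with $L(X)$.

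Next take $T=T_X/2$, so that $\Phi(T)\le\frac12\log_2X$. As in the Bohr–Jessen proof of Kronecker's theorem, we use a product of Fejér kernels,
$$
P(u)=\prod F\big(\lambda_nu\pm\tfrac\pi2\big),\qquad F(\theta)=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)e^{ij\theta}\ge0 .
$$
Expand $P(u)$ and $P(u)\sin\lambda_nu$ into exponentials. The constant terms are $1$ and $\mp(1-1/N)$, respectively. Every other frequency is $\gg e^{-\Phi(T)}\ge(\log X)^{-1/2}$ in absolute value. In each expansion, the absolute values of the coefficients sum to at most $N^N=(\log X)^{o(1)}$.

Now average (2.1) over $\frac13\log X\le u\le\frac23\log X$ with weight $P(u)$. The result is
$$
\pm(2+o(1))\sum a_n+O(1)=\pm(1+o(1))M(X). \qquad\square
$$

## 3. Rounding the zeros

A *seed* consists of a nondecreasing configuration $(t_n)$ with $t_1\ge10$, together with random variables $\xi_n\ge10$, such that the following hold for some constant $C$.

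**(S1)** $|\xi_n-t_n|\le C$.

**(S2)** $\xi_n$ has a density of total variation at most $C\log t_n$.

**(S3)** The variables $\xi_n$ fall into mutually independent groups, and the group containing $\xi_n$ has at most $C\log t_n$ members.

**(S4)** If $v\ne0$ and $I$ is a finite interval of indices on which $t_n\ge v^{-2}$, then
$$
\Big|\sum_{n\in I}\frac{\mathbb E\sin\xi_nv}{t_n}\Big|\le C .
$$

Fix a seed and a gauge. Let $U_n,V_n$ be uniform on $[0,1]$, independent of one another and of the seed. Define
$$
k_n=\Big\lceil t_n\exp\big(-(1+U_n)\sqrt{\log t_n}\,\big)\Big\rceil,\qquad
\nu_n=\frac{\lfloor2^{k_n}\xi_n\rfloor}{2^{k_n}},
$$
$$
\delta_n=e^{-\Phi(t_n/4)},\qquad \lambda_n=\nu_n+\delta_nV_n .
$$
Since $k_n\gg\sqrt{t_n}$, we have
$$
\lambda_n=\xi_n+O(t_n^{-2}), \tag{3.1}
$$
so $\lambda$ is a configuration. For a finite interval $I$ of indices, put
$$
S_I(u)=\sum_{n\in I}\frac{\sin\nu_nu}{t_n}.
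$$
We first compare this sum with its mean, using the method of Salem and Zygmund [SZ].

**Lemma 3.1.** *Almost surely, $S_I(u)-\mathbb ES_I(u)$ is bounded uniformly over all $I$ and all real $u$.*

*Proof.* Let $T=2^j$, and suppose first that $T<t_n\le2T$ for all $n\in I$. Then
$$
k_n\le k^*:=\big\lceil2T\exp(-\sqrt{\log T})\big\rceil .
$$
So $S_I$ and $\mathbb ES_I$ have period $2\pi2^{k^*}$. Their derivatives are $O(T\log T)$. With an error $O(j^{-2})$, we may therefore restrict $u$ to a grid of spacing $T^{-2}$ in one period. The number of pairs $(I,u)$ which remain is
$$
\ll2^{k^*}T^5=\exp\big(o(T/\log^6T)\big).
$$

By (S3), $S_I(u)$ is a sum of independent variables bounded by numbers $g_i/T$, where $g_i\ll\log T$ and $\sum g_i\ll T\log T$. Hoeffding's inequality gives
$$
\mathbb P\big(|S_I(u)-\mathbb ES_I(u)|>j^{-2}\big)\le2\exp(-cT/\log^6T)
$$
for some $c>0$. By the Borel–Cantelli lemma, almost surely $S_I(u)-\mathbb ES_I(u)\ll j^{-2}$ for all large $j$, all such $I$ and all $u$. A general interval $I$ is a union of such intervals, at most one for each $j$. $\square$

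**Lemma 3.2.** *If $\mathbb P(k_n=k)>0$ and $|v|\le\pi2^k$, then*
$$
\mathbb E(\sin\nu_nv\mid k_n=k)=\mathbf 1_{|v|\le t_n}\,\mathbb E\sin\xi_nv+O\Big(\frac{\log t_n}{t_n}\Big).
$$

*Proof.* The variables $k_n$ and $\xi_n$ are independent. If $|v|\le t_n$, it suffices to note that $|(\nu_n-\xi_n)v|\le t_n2^{-k}\ll1/t_n$.

Suppose $|v|>t_n$, and let $q_m=\mathbb P(m\le2^k\xi_n<m+1)$. By (S2),
$$
\sum_m|q_{m+1}-q_m|\le C2^{-k}\log t_n .
$$
Also $|1-e^{iv/2^k}|\ge\frac2\pi2^{-k}|v|$. Summation by parts gives
$$
\sum_mq_me^{imv/2^k}\ll\frac{\log t_n}{|v|}\le\frac{\log t_n}{t_n}. \qquad\square
$$

**Lemma 3.3.** *Let $u$ be large.*

(i) *If $t_n\ge\log^2u$ for all $n\in I$, then $\mathbb ES_I(u)\ll1$.*

(ii) *If $I=\{n:Y<t_n\le H\}$, where $Y\ge10$ and $H\ge\log^2u$, then*
$$
|\mathbb ES_I(u)|\le\tfrac14\log_2u+O\big(\sqrt{\log_2u}+\log Y\big).
$$

*Proof.* For $k\ge1$, define $v_k\in(-\pi2^k,\pi2^k]$ by $v_k\equiv u\pmod{2\pi2^k}$. When $k_n=k$, we have $\sin\nu_nu=\sin\nu_nv_k$. By Lemma 3.2,
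$$
\mathbb ES_I(u)=\sum_{n\in I}\frac1{t_n}\sum_{k:\,|v_k|\le t_n}\mathbb P(k_n=k)\,\mathbb E\sin\xi_nv_k+O(1). \tag{3.2}
$$
In case (i) we always have $k_n\ge2\log u$, so $v_{k_n}=u$. The claim then follows from (S4).

For (ii), we need the distribution of $k_n$. For an integer $K\ge1$, we have $\mathbb P(k_n\le K)=w_K(t_n)$, where
$$
w_K(t)=\max\Big(0,\ \min\Big(1,\ 2-\frac{\log(t/K)}{\sqrt{\log t}}\Big)\Big).
$$
The function $w_K$ is nonincreasing. Away from its corners, it satisfies
$$
|tw_K'(t)|\le(\log t)^{-1/2}. \tag{3.3}
$$
Put $w_0=0$ and $w_\infty=1$.

Divide the positive integers into *runs*, that is, maximal intervals $a\le k\le b$ on which $v_k$ has a constant value $v$. The last run has $b=\infty$ and $v=u$. The contribution of a run to (3.2) is
$$
\sum_{\substack{n\in I\\ t_n\ge|v|}}\big(w_b(t_n)-w_{a-1}(t_n)\big)\frac{\mathbb E\sin\xi_nv}{t_n}. \tag{3.4}
$$
If $|v|\ge1$, this is $O(1)$ by (S4) and partial summation.

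Consider a run with $a>1$. Since $v_a\ne v_{a-1}$, we have $|v|\ge\pi2^{a-1}>2^a$. As $|v|\le u$, it follows that $a\le2\log u$. If (3.4) is nonzero, then $w_b(t_n)>0$ for some $t_n>2^a$, and this forces $b\gg2^{a/2}$.

Let $a_1<a_2<\cdots$ be the starting points $a>1$ of the runs with nonzero contribution. We have shown that $a_{i+1}\gg2^{a_i/2}$. So $a_{i+1}\ge a_i^2$ after a bounded number of steps. Hence there are $O(\log_3u)$ such runs, and together they contribute $O(\log_3u)$.

There remains the first run, $1\le k\le K$. Its contribution is $O(1)$ unless $0<|v|<1$, and by symmetry we may suppose $0<v<1$. Then $u-v$ is a nonzero multiple of $2\pi2^K$, so $K\le2\log u$. Consequently,
$$
w_K(t)>0\quad\Longrightarrow\quad\log t\le\log_2u+O\big(\sqrt{\log_2u}\big). \tag{3.5}
$$
In particular, the condition $t_n\le H$ may be dropped.

The terms of (3.4) with $t_n\ge v^{-2}$ contribute $O(1)$, again by (S4). So we may assume $Y<v^{-2}$. In the other terms we replace $\xi_n$ by $t_n$, at a total cost $O(v\log^2(2/v))=O(1)$. The function $w_K(t)\sin(tv)/t$ is $O(v)$ and has derivative $O(v/t)$. By (1.3) and partial summation, (3.4) therefore equals
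$$
\frac1{2\pi}\int_Y^{v^{-2}}h(t)\,\frac{\sin tv}t\,dt+O(1),\qquad h(t)=w_K(t)\log\frac t{2\pi}. \tag{3.6}
$$
By (3.3) and (3.5),
$$
0\le h(t)\le\log_2u+O\big(\sqrt{\log_2u}\big),\qquad th'(t)\ll\sqrt{\log_2u}.
$$
Let
$$
G(z)=\int_0^z\frac{\sin s}s\,ds-\frac\pi2\,\mathbf 1_{z>1},
$$
so that $G(z)\ll\min(z,1/z)$. Integrating by parts, we find that the integral in (3.6) is
$$
\frac\pi2\,h(1/v)\,\mathbf 1_{Y\le1/v}+\Big[h(t)G(tv)\Big]_Y^{v^{-2}}-\int_Y^{v^{-2}}h'(t)G(tv)\,dt .
$$
The second term is $O(\log Y)$. The third is $O(\sqrt{\log_2u})$, because $\int_0^\infty|G(z)|\,dz/z$ converges. This proves (ii). $\square$

**Lemma 3.4.** *Almost surely, $\lambda$ is $\Phi$-independent.*

*Proof.* Let $\ell$ be a nonzero integer vector of finite support, and let $m$ be the largest index with $\ell_m\ne0$. Given all the variables other than $V_m$, the sum $\sum\ell_n\lambda_n$ is uniform on an interval of length at least $\delta_m$. Hence, almost surely, no such sum vanishes. Also, for $j\ge2$,
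$$
\mathbb P\Big(\Big|\sum\ell_n\lambda_n\Big|<\delta_m\exp(-j\log^{5/2}j)\Big)\le2\exp(-j\log^{5/2}j). \tag{3.7}
$$
There are $\exp(O(j\log^2j))$ vectors supported on $\{n:t_n\le2j\}$ with all $|\ell_n|\le j^2$. By the Borel–Cantelli lemma, almost surely the event in (3.7) occurs for none of them when the integer $j$ is large.

Now let $T$ be large and $j=\lceil T\rceil$. Then $N(T)\le j^2$ and $j\log^{5/2}j\le\frac12\Phi(T)$. If $\lambda_n\le T$, then $t_n\le2T$, and so $\delta_n\ge e^{-\Phi(T/2)}\ge e^{-\Phi(T)/2}$. This gives the required bound for large $T$. For bounded $T$, only finitely many sums are involved. $\square$

**Lemma 3.5.** *Almost surely, (1.5) holds. Moreover, uniformly for large $x$ and $H\ge(\log_2x)^2$,*
$$
E_\lambda(x)=-2\Re\sum_{\lambda_n\le H}\frac{x^{i\lambda_n}}{\frac12+i\lambda_n}+O(1). \tag{3.8}
$$

*Proof.* Put $u=\log x$ and $Y=8T_x$, so that $10\le Y\le\log^2u$ for large $x$. If $t_n>Y$, then
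$$
\Phi(t_n/4)\ge2\Phi(t_n/8)\ge\Phi(t_n/8)+\log u .
$$
Thus $u\delta_n\le e^{-\Phi(t_n/8)}$, and these numbers have a bounded sum. Since $\lambda_n-t_n\ll1$, it follows from (1.7) that
$$
\Re\sum_{\lambda_n\le H}\frac{x^{i\lambda_n}}{\frac12+i\lambda_n}
=\sum_{t_n\le Y}\frac{\sin\lambda_nu}{t_n}+S_I(u)+O(1),\qquad I=\{n:Y<t_n\le H\}.
$$
Comparing this with the case $H=x$, we obtain (3.8) from Lemmas 3.1 and 3.3(i).

Finally, take $H=x$. Estimate the first sum on the right by (1.6), and the second by Lemmas 3.1 and 3.3(ii). This gives
$$
|E_\lambda(x)|\le\frac{\log^2Y}{2\pi}+\frac{\log_3x}2+O\big(\log Y+\sqrt{\log_3x}\big),
$$
which implies (1.5). $\square$

## 4. Two seeds

By Lemmas 3.4 and 3.5, Theorem 1 follows from the next two lemmas.

**Lemma 4.1.** *There is a seed for which $\lambda$ almost surely obeys the GUE law.*

*Proof.* Let $m_j=\lceil\sqrt{\log(j+1)}\,\rceil$, $b_0=0$ and $b_j=b_{j-1}+m_j$. For each $j\ge1$, independently, take a Haar-distributed unitary matrix of size $m_j$. List its eigenangles in random order as $\theta_n\in(0,2\pi]$, for $b_{j-1}<n\le b_j$, and put
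$$
y_n=b_{j-1}+\frac{m_j\theta_n}{2\pi}.
$$
Each of these points is uniform on the window $(b_{j-1},b_j]$. Let $\tau:[0,\infty)\to[2\pi e,\infty)$ be the inverse of $N_0$, and set $t_n=\tau(n)$ and $\xi_n=\tau(y_n)$.

On the $j$-th window we have $\tau'\ll1/\log(j+1)$, which gives (S1). The density of $\xi_n$ is $N_0'(t)/m_j$ on an interval, which gives (S2). The windows serve as the groups in (S3).

In (S4), we may replace the denominator $t_n$ by $\xi_n$ inside the expectation, and complete the two end groups, with total error $O(1)$. The sum becomes
$$
\frac1{2\pi}\int_A^B\frac{\log(t/2\pi)}t\,\sin tv\,dt,
$$
where $A\ge2\pi e$ and $A\gg v^{-2}$. By the second mean value theorem, this is $\ll(\log A)/(A|v|)\ll1$. Thus we have a seed.

We next prove (1.4) with $y_n$ in place of $\tilde\lambda_n$. The correlation functions in a window of length $m$ are
$$
\det\Big(\frac{\sin\pi(z_i-z_j)}{m\sin(\pi(z_i-z_j)/m)}\Big).
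$$
They are at most 1, by Hadamard's inequality. As $m\to\infty$, they tend to the determinant in (1.4), uniformly for bounded differences $z_i-z_j$. For points in several windows, the correlation function is a product of such determinants.

Fix $k$ and $f$, and let $J(f)$ be the right side of (1.4). Let $Z_j$ be the sum of $f$ over tuples whose first point lies in the $j$-th window. Tuples whose first point is within $O(1)$ of an end of the window contribute $O(1)$ to $\mathbb EZ_j$. Hence
$$
\mathbb EZ_j=m_j(J(f)+o(1)).
$$
For large $j$, we have $Z_j\ll m_j^k$, and $Z_j$ depends only on the windows $j-1$, $j$ and $j+1$. Kolmogorov's strong law, applied in each residue class of $j$ modulo 3, shows that almost surely
$$
\sum_{j\le R}(Z_j-\mathbb EZ_j)=o(R).
$$
An incomplete last window is negligible, so (1.4) holds for $f$. Taking a countable family of functions which is dense among those supported in each ball, we obtain (1.4) for all $k$ and $f$ at once.

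Lastly, $\tilde\lambda_n-y_n\to0$ by (3.1). We have just seen that there are $O(Y)$ tuples of bounded diameter up to $Y$. Since $f$ is uniformly continuous, (1.4) holds for $\lambda$ as well. $\square$

**Lemma 4.2.** *Assume RH. There is a seed for which $\lambda$ almost surely has property* (b) *of Theorem 1.*

*Proof.* Let $W_n$ be independent variables with a common smooth, even density supported in $[-1,1]$. Their characteristic function $\kappa$ is a real Schwartz function. Set
$$
t_n=\gamma_n,\qquad\sigma_n=(\log\gamma_n)^{-1+\varepsilon},\qquad\xi_n=\gamma_n+\sigma_nW_n .
$$
Conditions (S1)–(S3) are immediate, and (3.1) gives the bound for $\lambda_n-\gamma_n$.

To prove (S4), let $v>0$ and $x=e^v$. We have
$$
\mathbb E\sin\xi_nv=\kappa(\sigma_nv)\sin\gamma_nv .
$$
If $\gamma_n<x$, then $\sigma_nv>(\log\gamma_n)^\varepsilon$, so $\kappa(\sigma_nv)\ll(\log\gamma_n)^{-3}$. These terms contribute $O(1)$, since $\sum_n\gamma_n^{-1}(\log\gamma_n)^{-3}$ converges. The sequence $\kappa(\sigma_nv)$ has total variation at most $\int|\kappa'|$. By partial summation, it remains to show that
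$$
\sum_{A<\gamma_n\le B}\frac{\sin\gamma_nv}{\gamma_n}\ll1\qquad\big(B>A\ge\max(10,x,v^{-2})\big). \tag{4.1}
$$
Zeros at an endpoint contribute $O(1)$ and may be ignored.

Suppose $x\ge\frac32$. The truncated explicit formula ([MV], Theorem 12.5) gives
$$
\psi(x)=x-\sum_{|\Im\rho|\le T}\frac{x^\rho}\rho+O(\log^22x)\qquad(T\ge\max(10,x)),
$$
where $\rho$ runs over the nontrivial zeros. Subtract the cases $T=A$ and $T=B$, divide by $\sqrt x$, and use (1.7). This proves (4.1).

Suppose $1<x<\frac32$. In this range, Gonek's uniform version of Landau's formula ([G], Theorem 1) gives
$$
\sum_{0<\Im\rho\le T}x^\rho\ll\frac{\log2T}{\log x}\qquad(T>1).
$$
So the sum in (4.1) is $\ll(\log A)/(Av)\le(\log A)/\sqrt A\ll1$. Thus we have a seed.

For the last assertion, apply Hoeffding's inequality on a grid of spacing $R^{-3}$, and then the Borel–Cantelli lemma. Almost surely, for all positive integers $R$,
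$$
\sup_{|v|\le R}\Big|\sum_{n\le R}\big(e^{i\xi_nv}-\kappa(\sigma_nv)e^{i\gamma_nv}\big)\Big|\ll R^{2/3}.
$$
Fix $x=e^v>1$. Landau's formula states that
$$
\sum_{\gamma_n\le T}x^{i\gamma_n}=-\frac{\Lambda(x)}{2\pi\sqrt x}\,T+O_x(\log T).
$$
The factors $\kappa(\sigma_nv)$ tend to 1 and have finite total variation, so inserting them changes this sum by $o(T)$. The formula in (b) now follows from (3.1) and (S1). $\square$

## 5. Beurling primes with the given zeros

We follow the scheme of Diamond, Montgomery and Vorhauer [DMV], in which a continuous distribution of primes with prescribed zeros is replaced by a discrete one. For the second step we use a theorem of Broucke and Vindas.

**Lemma 5.1** ([BV], Theorem 1.2). *Let $F$ be nondecreasing, right-continuous and unbounded, with $F(1)=0$ and $F(x)\ll x/\log x$. There is a system $\mathcal P$ with $|\pi_{\mathcal P}(x)-F(x)|\le2$ such that, for all $x\ge1$ and real $t$,*
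$$
\sum_{p_j\le x}p_j^{-it}-\int_1^xy^{-it}\,dF(y)\ll\sqrt x+\sqrt{\frac{x\log(|t|+1)}{\log(x+1)}} .
$$

*Proof of Theorem 2.* Let $w$ be smooth and nondecreasing, with $w(y)=0$ for $y\le1$ and $w(y)=1$ for $y\ge2$. Let $X_0$ be large. For $\rho=\frac12\pm i\lambda_n$, put $X_\rho=\max(X_0,\lambda_n^4)$. Define
$$
g(x)=\sum_\rho w(x/X_\rho)\,x^{\rho-1},\qquad
\psi_c(x)=\int_1^x\Big(1-\frac1y-g(y)\Big)dy,\qquad
\Pi_c(x)=\int_1^x\frac{d\psi_c(y)}{\log y}.
$$
The function $g$ is real and vanishes for $x\le X_0$. Also,
$$
|g(x)|\le2x^{-1/2}N(x^{1/4})\ll x^{-1/5}, \tag{5.1}
$$
with a constant independent of $X_0$.

Two integrations by parts give
$$
\int_1^xw(y/X_\rho)\,y^{\rho-1}\,dy=w(x/X_\rho)\,\frac{x^\rho}\rho+O\Big(\frac{\sqrt x}{|\rho|^2}\Big).
$$
For $x\ge2X_0$, we have
$$
w(x/X_\rho)=\int_1^2w'(z)\,\mathbf 1_{\lambda_n\le(x/z)^{1/4}}\,dz .
$$
Applying (3.8) with $H=(x/z)^{1/4}$, we obtain
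$$
\psi_c(x)=x+\sqrt x\,E_\lambda(x)+O(\sqrt x). \tag{5.2}
$$

For $\Re s>1$, let $\zeta_c(s)=\exp\int_1^\infty x^{-s}\,d\Pi_c(x)$. Then
$$
\frac{\zeta_c'}{\zeta_c}(s)=\frac1s-\frac1{s-1}+\sum_\rho\frac{X_\rho^{\rho-s}\,W(s-\rho)}{s-\rho},\qquad W(z)=\int_1^2w'(y)\,y^{-z}\,dy. \tag{5.3}
$$
The function $W$ is entire, $W(0)=1$, and $W$ decays faster than any power in vertical strips. Hence the series converges locally uniformly away from the points $\rho$. These points are distinct, since $\lambda$ is linearly independent.

It follows that $\zeta_c$ continues meromorphically to $\Re s>0$. It has a simple pole at 1, simple zeros at the points $\rho$, and no other zeros or poles there. For $s=\sigma+it$ with $\frac12+\varepsilon\le\sigma\le2$ and $|t|\ge1$, the right side of (5.3) is
$$
\ll1+\sum_n\lambda_n^{-4\varepsilon}\big(1+\big||t|-\lambda_n\big|\big)^{-2}\ll1 .
$$
Integrating from $2+it$, we get $\log\zeta_c(s)\ll1$ in this region.

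Now put
$$
F(x)=\sum_{k\ge1}\frac{\mu(k)}k\,\Pi_c(x^{1/k}),\qquad\text{so that}\qquad
\Pi_c(x)=\sum_{k\ge1}\frac{F(x^{1/k})}k .
$$
The series converge absolutely, and the inversion is justified, because $\Pi_c(y)\ll\log y$ for $1\le y\le2$. The term $1-1/y$ in the definition of $\psi_c$ contributes to $F$ the series
$$
\sum_{m\ge1}\frac{(\log x)^m}{m\cdot m!\,\zeta(m+1)},
$$
whose derivative is at least $(1-1/x)/(\zeta(2)\log x)$. The function $g$ contributes to $F'(x)$ the amount
$$
-\frac1{\log x}\sum_{k\ge1}\frac{\mu(k)}k\,x^{1/k-1}g(x^{1/k}).
$$
This vanishes for $x\le X_0$, and by (5.1) it is $O(x^{-1/5}/\log x)$ otherwise. If $X_0$ is large enough, $F$ therefore satisfies the hypotheses of Lemma 5.1.

Let $\mathcal P$ be the resulting system, and let $\Pi_{\mathcal P}(x)=\sum_k\pi_{\mathcal P}(x^{1/k})/k$. When $k>\log x/\log p_1$, we have $\pi_{\mathcal P}(x^{1/k})=0$ and $F(x^{1/k})\ll(\log x)/k$. For smaller $k$ we use $|\pi_{\mathcal P}-F|\le2$. Thus, for large $x$,
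$$
\Pi_{\mathcal P}(x)-\Pi_c(x)\ll\log_2x .
$$
So $\log\zeta_{\mathcal P}-\log\zeta_c$ is holomorphic for $\Re s>0$, which proves (i). Partial summation gives $\psi_{\mathcal P}(x)-\psi_c(x)\ll\log x\log_2x$, and (ii) follows from (5.2).

Finally, for $\frac12+\varepsilon\le\sigma\le2$ and $|t|\ge1$, Lemma 5.1 and partial summation give
$$
\log\zeta_{\mathcal P}(s)-\log\zeta_c(s)=\int_1^\infty x^{-s}\,d(\pi_{\mathcal P}-F)(x)+O(1)\ll\sqrt{\log(|t|+2)} .
$$
Hence $\zeta_{\mathcal P}(s)\ll|t|^\varepsilon$ there. Let $c>0$ be the residue of $\zeta_{\mathcal P}$ at 1. By Perron's formula and a shift of the contour,
$$
\int_x^{x+1}N_{\mathcal P}(y)\,dy=c\Big(x+\frac12\Big)+\frac1{2\pi i}\int_{\Re s=\frac12+\varepsilon}\zeta_{\mathcal P}(s)\,\frac{(x+1)^{s+1}-x^{s+1}}{s(s+1)}\,ds .
$$
The last fraction is $\ll x^{1/2+\varepsilon}\min(1/|s|,\,x/|s|^2)$, so the integral on the right is $O(x^{1/2+2\varepsilon})$. Since $N_{\mathcal P}$ is nondecreasing and $\varepsilon$ is arbitrarily small, (iii) follows. $\square$
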